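\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\cn}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbf R}
\newcommand{\M}{\mathbf M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[The local index formula by spectral truncation]
{The odd local index formula in semifinite von Neumann algebras: a short proof by spectral truncation}
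\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the odd semifinite local index theorem of Carey, Phillips,
Rennie and Sukochev, starting from the definition of spectral flow. We compress $\D$ and
$u^*\D u$ to a spectral subspace of $\D$ of finite trace. There the required identity is an
instance of the fundamental theorem of calculus, and a monotonicity argument shows that the
difference of the two spectral counting functions converges to the spectral flow. The
rest follows from one trace estimate, Taylor's theorem and a Mellin transform.
\end{abstract}

\maketitle

\section{Introduction}

The odd local index theorem of Connes and Moscovici \cite{CM} expresses the index pairing of
a spectral triple $(\A,\HH,\D)$ with a unitary $u$ through residues of zeta functions.
Carey, Phillips, Rennie and Sukochev \cite[Theorem 4.2]{CPRS1} extended it to semifinite
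von Neumann algebras, where the pairing is the real valued spectral flow from $\D$ to
$u^*\D u$. They also weakened the hypotheses: two of their three formulae need no
assumption of analytic continuation. We prove all three parts of their theorem here.

The earlier proofs reach the index in one of two ways. The first is through an integral
formula for spectral flow, due to Getzler \cite{G} in the type I case and to Carey and
Phillips \cite{CP} in general; see \cite{W,ACS,CPS} for later approaches to it. The proof
in \cite{CPRS1} quotes this formula and the exactness of the associated one-form, deforms
the path of integration, and estimates the remainders of a resolvent expansion and of a
pseudodifferential expansion. The second way is to show by transgression that the cocycle
represents the Chern character \cite{CM,H,CPRS2,CGRS}. This gives a cohomological
statement beyond the theorem considered here, at the cost of further cochains and
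homotopies.

We use neither. Our argument differs from these in three respects.

$\bullet$ The spectral flow is identified by counting spectrum (Lemma \ref{count}). This
uses only its additivity and monotonicity. No one-forms, eta invariants or transgression
cochains occur, and $\D$ need not be invertible.

$\bullet$ The one deformation we make takes place among bounded operators in an algebra
with a finite trace (Lemma \ref{finite}). We never differentiate a function of a varying
unbounded operator.

$\bullet$ The remainder in the pseudodifferential expansion is an ordinary Taylor remainder.
It is controlled by one estimate (Lemma \ref{est}), whose proof is that one of $m+1$
numbers with sum $1$ is at least $1/(m+1)$.

Apart from basic properties of the trace, the only result we quote is the finiteness and
additivity of the index of a pair of projections. This is already needed to define
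spectral flow.

Several ingredients are known, although we prove them all. Proposition \ref{pair} is the
formula of Getzler \cite{G} and Carey--Phillips \cite[Section 10]{CP} for the pairing with
the JLO cocycle, and the matrix family in Lemma \ref{finite} is a version of Getzler's.
Carey and Phillips point out that their formula could serve as a starting point for the
semifinite local index theorem. The cocycle identity of Lemma \ref{jlo} is from
\cite{JLO,GS}. Expanding the JLO cocycle to obtain residues is the method of \cite{CM},
and Higson \cite{H} related a cocycle of resolvent type to it by a Mellin transform.
Compression to a spectral window of $\D$ is used in \cite{L} and in the theory of the spectral
localizer \cite{LS,SS}. Monotonicity of spectral flow is well known (see \cite{SW}), and
its relation to the spectral shift function is studied in \cite{ACS,ACDS}. What appears
to be new is the truncation proof of Proposition \ref{pair}, and the short route to the
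whole theorem that results.

Sections 2 and 3 collect the definitions and the elementary properties of spectral flow.
Section 4 states the theorem and outlines the proof. Section 5 contains the trace estimate
and Section 6 the truncation argument. Section 7 proves part 1) of the theorem, and
Section 8 proves parts 2) and 3).

\section{Definitions and Background}

\subsection{Semifinite Spectral Triples}

Let $\cn$ be a von Neumann algebra on $\HH$ with a faithful normal semifinite trace $\tau$.
An operator is \emph{$\tau$-compact} if it lies in the norm closed ideal generated by the
projections of finite trace. Put $\|T\|_q=\tau(|T|^q)^{1/q}$ for $q\ge1$. The ideal
$\LL^1=\{T\in\cn:\|T\|_1<\infty\}$ is a Banach space under $\|\cdot\|+\|\cdot\|_1$.
We use the inequality $\|XTY\|_q\le\|X\|\,\|T\|_q\|Y\|$ (see \cite{FK}). We also use normality
in the following form: for $T\in\LL^1$, the functional $X\mapsto\tau(XT)$ is strongly continuous
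on bounded subsets of $\cn$.

\begin{defn}
An (odd, semifinite) {\bf spectral triple} $(\A,\HH,\D)$ consists of a unital $*$-subalgebra
$\A\subset\cn$ and a self-adjoint operator $\D$ affiliated to $\cn$, with $\tau$-compact
resolvent, such that each $a\in\A$ preserves $\dom\D$ and $da:=[\D,a]$ is bounded. Write
$$\Delta=1+\D^2,\qquad \Lambda=\Delta^{1/2},\qquad \delta(T)=[\Lambda,T].$$
The triple is $QC^\infty$ if every $a$ and $da$ lies in
$OP^0:=\bigcap_n\dom\delta^n\subset\cn$. Its {\bf spectral dimension} is
$p=\inf\{q:\tau(\Lambda^{-q})<\infty\}$, and it is {\bf finitely summable} if $p<\infty$.
\end{defn}

Since $\Lambda-|\D|$ is bounded and commutes with $|\D|$, using $|\D|$ in place of $\Lambda$
gives the same $OP^0$. From now on the triple is $QC^\infty$ with $1\le p<\infty$, and
{\em $q$ denotes an arbitrary number greater than $p$}. Constants $C$ may depend on $q$.

\subsection{Orders of Operators}

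The algebra $OP^0$ preserves $\HH_\infty=\bigcap_n\dom\Lambda^n$, and all products of unbounded
operators are formed on this space. The identities
$$\Lambda T\Lambda^{-1}=T+\delta(T)\Lambda^{-1},\qquad
\Lambda^{-1}T\Lambda=T-\Lambda^{-1}\delta(T)$$
show that $\Lambda\, OP^0=OP^0\Lambda$. So the spaces $OP^k:=OP^0\Lambda^k=\Lambda^kOP^0$,
for $k=0,1,2,\dots$, satisfy $OP^kOP^l\subset OP^{k+l}$. Note that $\D\in OP^1$. For $T\in OP^0$,
$$[\Delta,T\Lambda^k]=(\Lambda\delta(T)+\delta(T)\Lambda)\Lambda^k\in OP^{k+1}.$$
Hence, if $T^{(n)}$ denotes the $n$-fold commutator of $\Delta$ with $T$, then
$T\in OP^k$ implies $T^{(n)}\in OP^{k+n}$.

\section{Spectral Flow}

\subsection{Definition and Elementary Properties}

We quote the following fact from \cite{Ph} and \cite[Lemmas 4.1 and 4.2]{BCPRSW}.
If $P,Q\in\cn$ are projections with $\tau$-compact difference, then both terms of
$$\ind(PQ)=\tau(Q\wedge P^\perp)-\tau(P\wedge Q^\perp)$$
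are finite. If three projections have $\tau$-compact differences, then
$$\ind(P_1P_2)+\ind(P_2P_3)=\ind(P_1P_3).$$

Let $X,Y\in\D+\cn_{sa}$, and write $P_X=\chi_{[0,\infty)}(X)$. By the resolvent identity, $X$ and
$Y$ have $\tau$-compact resolvents. The formula
$$f(x):=x(1+x^2)^{-1/2}=\frac2\pi\int_0^\infty\re\big(x-i\sqrt{1+v^2}\big)^{-1}dv$$
exhibits $f(X)-f(Y)$ as a norm convergent integral of $\tau$-compact operators. The operator
$f(X)-(2P_X-1)$ is also $\tau$-compact, and therefore so is $P_X-P_Y$. Phillips' definition
\cite{Ph} of the spectral flow along the segment from $X$ to $Y$, which is the definition used
in \cite{CPRS1}, thus reduces to
$$\sfl(X,Y)=\ind(P_XP_Y).$$
In particular $\sfl(X,Y)+\sfl(Y,Z)=\sfl(X,Z)$.

\begin{lemma}\label{sf}
Let $X,Y,Z\in\D+\cn_{sa}$, and let $u\in\A$ be unitary.

(a) If a projection $E\in\cn$ of finite trace commutes with $P_X$ and $P_Y$, and
$E^\perp P_X=E^\perp P_Y$, then $\sfl(X,Y)=\tau(EP_Y)-\tau(EP_X)$.

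(b) If $Z-Y\ge0$ then $\sfl(X,Y)\le\sfl(X,Z)$.

(c) For all $\nu\in\R$ we have $\sfl(\D-\nu,u^*\D u-\nu)=\sfl(\D,u^*\D u)$.
\end{lemma}

\begin{proof}
(a) Put $P=EP_X$ and $Q=EP_Y$. Then $\sfl(X,Y)=\ind(PQ)$. The polar decomposition of $PQ$
shows that $Q-Q\wedge P^\perp$ and $P-P\wedge Q^\perp$ have the same trace.

(b) By additivity it is enough to show that $P_Y\wedge P_Z^\perp=0$. Let
$f_\epsilon(x)=x/(1+\epsilon^2x^2)=\epsilon^{-1}\re(\epsilon x-i)^{-1}$. As $\epsilon\to0$,
$$f_\epsilon(Z)-f_\epsilon(Y)=-\re\big[(\epsilon Z-i)^{-1}(Z-Y)(\epsilon Y-i)^{-1}\big]
\longrightarrow Z-Y$$
weakly. Suppose $\eta\ne0$ lies in the ranges of both $P_Y$ and $P_Z^\perp$. For
$0<\epsilon\le1$ we have $\la f_\epsilon(Y)\eta,\eta\ra\ge0$ and
$\la f_\epsilon(Z)\eta,\eta\ra\le\la f_1(Z)\eta,\eta\ra<0$. In the limit this gives
$\la(Z-Y)\eta,\eta\ra<0$, a contradiction.

(c) The left side equals $\sfl(\D-\nu,\D)+\sfl(\D,u^*\D u)+\sfl(u^*\D u,u^*\D u-\nu)$.
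Conjugation by $u$ shows that the last term is $\sfl(\D,\D-\nu)$, which cancels the first.
\end{proof}

\subsection{Relation to Cyclic Cohomology}

A cochain of degree $m$ is an $(m+1)$-linear functional on $\A$ which vanishes when any
argument but the first is $1$. For $\phi$ of degree $n-1$ and $\psi$ of degree $n+1$, put
\begin{align*}
(b\phi)(a_0,\dots,a_n)&=\sum_{j=0}^{n-1}(-1)^j\phi(a_0,\dots,a_ja_{j+1},\dots,a_n)
+(-1)^n\phi(a_na_0,a_1,\dots,a_{n-1}),\\
(B\psi)(a_0,\dots,a_n)&=\sum_{j=0}^{n}(-1)^{nj}\psi(1,a_j,\dots,a_n,a_0,\dots,a_{j-1}).
\end{align*}
A family $(\phi_m)_{m\text{ odd}}$ is a {\bf $(b,B)$-cocycle} if $B\phi_1=0$ and
$b\phi_m+B\phi_{m+2}=0$ for all odd $m$. A finite family is extended by zero.
The Chern character of a unitary $u\in\A$ has the components
$$Ch_{2n+1}(u)=(-1)^nn!\;u^*\otimes u\otimes\cdots\otimes u^*\otimes u
\qquad(2n+2\text{ factors}).$$

\section{The Main Result and Outline of the Proof}

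\subsection{Statement of the Main Result}

We replace the complex variable $r$ of \cite{CPRS1} by $z$, so that the critical point
$r=(1-p)/2$ becomes $z=0$. With $[\,\cdot\,]$ denoting the integer part, set
$$z=r-(1-p)/2,\qquad N=[p/2]+1,\qquad \Pi=\{z:\re z>p/2-N\}.$$
The half-plane $\Pi$ contains $0$ and no negative integer.

Fix $0<a<1/2$. Let $l$ be the line $\re\lambda=a$, oriented downwards, as Cauchy's formula
requires for spectrum lying to its right. Put $R_s(\lambda)=(\lambda-s^2-\Delta)^{-1}$.
For odd $m$, the {\bf resolvent cochain} $\phi_m^r(a_0,\dots,a_m)$ is
$$\frac{-2\sqrt{2\pi i}}{\Gamma((m+1)/2)}\int_0^\infty s^m\,
\tau\Big(\frac1{2\pi i}\int_l\lambda^{-p/2-r}a_0R_s(\lambda)\,da_1\,R_s(\lambda)\cdots
da_m\,R_s(\lambda)\,d\lambda\Big)ds.$$
We shall see that it is defined and holomorphic for $\re r>(1-m)/2$.

For a multi-index $k=(k_1,\dots,k_m)$ of non-negative integers, write $|k|=k_1+\cdots+k_m$,
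$h=|k|+(m-1)/2$ and
$$\alpha(k)=\frac1{k_1!\cdots k_m!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+m)}.$$
Define $\sigma_{h,j}$ by $\prod_{i=0}^{h-1}(z+i+1/2)=\sum_{j=0}^h\sigma_{h,j}z^j$. Finally put
$$\zeta_k(a_0,\dots,a_m;z)=\tau\big(a_0(da_1)^{(k_1)}\cdots(da_m)^{(k_m)}
\Delta^{-m/2-|k|-z}\big).$$
The operator under the trace is an element of $OP^0$ times $\Lambda^{-m-|k|-2z}$. Hence
\begin{equation}\label{half}
\zeta_k\text{ is defined and holomorphic for }\re z>(p-m-|k|)/2.
\end{equation}

\begin{defn}
The triple has {\bf isolated spectral dimension} if the functions $\zeta_k$ continue
analytically to a deleted neighbourhood of $z=0$.
\end{defn}

Essential singularities are allowed. We make explicit a convention that is tacit in
\cite{CPRS1}, and without which residues could not be added. The finitely many functions in any one
formula are continued to a common connected open subset of $\Pi$, containing a right half-plane
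and a punctured disc about $0$.

\begin{thm}[Semifinite Odd Local Index Theorem \cite{CPRS1}]\label{main}
Let $(\A,\HH,\D)$ be an odd finitely summable $QC^\infty$ spectral triple of spectral dimension
$p\ge1$, and let $u\in\A$ be unitary. All sums over $m$ below run over $m=1,3,\dots,2N-1$.

1) The function $\sum_m\phi^r_m(Ch_m(u))$ continues analytically to $\Pi\setminus\{0\}$, with
at worst a simple pole at $z=0$, and
$$\sfl(\D,u^*\D u)=\frac1{\sqrt{2\pi i}}\res_{z=0}\sum_m\phi_m^r(Ch_m(u)).$$
The family $(\phi^r_m)_{m\le 2N-1}$ is a $(b,B)$-cocycle modulo functions holomorphic in $\Pi$.

2) The sum of zeta functions
$$\sum_m\sum_{|k|\le2N-1-m}(-1)^{h}\alpha(k)\,\Gamma\Big(\frac{m+1}2\Big)
\sum_{j=0}^h\sigma_{h,j}\,z^j\,\zeta_k(u^*,u,\dots,u^*,u;z)$$
continues analytically to $\Pi\setminus\{0\}$, with at worst a simple pole at $z=0$. Its residue
there is $\sfl(\D,u^*\D u)$.

3) If the triple has isolated spectral dimension, then $\phi_m:=\res_{z=0}\phi_m^r$ exists for
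odd $m\le2N-1$, and
$$\phi_m(a_0,\dots,a_m)=\sqrt{2\pi i}\sum_{|k|\le2N-1-m}(-1)^{|k|}\alpha(k)
\sum_{j=0}^h\sigma_{h,j}\res_{z=0}z^j\zeta_k(a_0,\dots,a_m;z).$$
The family $(\phi_m)_{m\le2N-1}$ is a $(b,B)$-cocycle, and
$$\sfl(\D,u^*\D u)=\frac1{\sqrt{2\pi i}}\sum_m\phi_m(Ch_m(u)).$$
If $[p]$ is even, all terms with $|k|=2N-1-m$ vanish. In particular $\phi_{2N-1}=0$ in that case.
\end{thm}

\begin{rem*}
The residues $\res_{z=0}z^j\zeta_k$ are the functionals $\tau_j$ of \cite{CPRS1}.
In the arXiv version of that paper, part 2) is printed with the sign $(-1)^{|k|+m}$ in place of
$(-1)^h$ and with an extra factor $1/\sqrt{2\pi i}$. These are misprints. For
$\D=-i\,d/d\theta$ and $u=e^{i\theta}$ on the circle the spectral flow is $1$, whereas the printed
expression gives $-1/\sqrt{2\pi i}$. The constants above are those which agree with parts 1) and 3).
\end{rem*}

\subsection{Outline of the Proof}

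We work with the JLO cocycle $J^t=(J^t_m)$ of $\sqrt t\,\D$, multiplied by $e^{-t}$.
There are three steps.

{\bf 1.} By truncation,
$\sum_{m\text{ odd}}J_m^t(Ch_m(u))=\sqrt\pi\,e^{-t}\sfl(\D,u^*\D u)$ for all $t>0$.

{\bf 2.} The cochain $\phi_m^r$ is a Mellin transform of $J_m^t$. The terms with $m>2N-1$
vanish to positive order at $t=0$, so they do not affect the pole at $z=0$. This gives part 1).

{\bf 3.} Taylor's theorem expands $J^t_m$ into heat traces, whose Mellin transforms are the
$\zeta_k$. This gives parts 2) and 3).

\section{The Trace Estimate}

Let $\Sigma_m=\{x:0\le x_1\le\cdots\le x_m\le1\}$, a simplex of volume $1/m!$. Its gaps are
$y_j=x_{j+1}-x_j$ for $0\le j\le m$, where $x_0=0$ and $x_{m+1}=1$. For $T_j\in OP^{k_j}$ and $t>0$, put
\begin{gather*}
W_t(x)=T_0e^{-ty_0\Delta}T_1e^{-ty_1\Delta}\cdots T_me^{-ty_m\Delta},\\
\la T_0,\dots,T_m\ra_t=\int_{\Sigma_m}\tau(W_t(x))\,dx.
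\end{gather*}

\begin{lemma}\label{est}
Let $\kappa=k_0+\cdots+k_m$. Then $W_t(x)\in\LL^1$, and
$$\|W_t(x)\|_1\le C\,t^{-(\kappa+q)/2}e^{-t/2}$$
with $C$ independent of $t$ and $x$. The function $\tau(W_t(x))$ is continuous in
$(t,x)\in(0,\infty)\times\Sigma_m$ and smooth in the interior. Differentiating it with respect to
$x_i$ replaces $T_i$ by $-tT_i^{(1)}$.
\end{lemma}

\begin{proof}
Choose $j$ with $y_j>0$. Using $\Lambda\,OP^0=OP^0\Lambda$, move all powers of $\Lambda$ into the
$j$-th gap:
$$W_t(x)=S_0e^{-ty_0\Delta}\cdots S_j\big(\Lambda^\kappa e^{-ty_j\Delta}\big)S_{j+1}\cdots
S_me^{-ty_m\Delta}.$$
Here the $S_i\in OP^0$ depend only on $j$ and $T_0,\dots,T_m$. For $y>0$ we have
$\|e^{-y\Delta}\|\le e^{-y}$ and
$$\|\Lambda^\kappa e^{-y\Delta}\|_1\le\tau(\Lambda^{-q})\sup_{v\ge1}v^{(\kappa+q)/2}e^{-yv}
\le Cy^{-(\kappa+q)/2}e^{-y/2}.$$
Taking $y_j$ to be the largest gap, so that $y_j\ge1/(m+1)$, gives the estimate.

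Where $y_j>0$, the bracketed factor is continuous in $\LL^1$, and the other factors are bounded
and strongly continuous. So the trace is continuous. In the interior each factor
$T_ie^{-ty_i\Delta}$ is a smooth $\LL^1$-valued function, and we may apply the product rule.
The variable $x_i$ occurs only in $e^{-t(x_i-x_{i-1})\Delta}T_ie^{-t(x_{i+1}-x_i)\Delta}$,
which gives the last assertion.
\end{proof}

For odd $m$ we define
$$J_m^t(a_0,\dots,a_m)=t^{m/2}\la a_0,da_1,\dots,da_m\ra_t .$$
By the lemma,
\begin{equation}\label{Jbound}
|J_m^t(a_0,\dots,a_m)|\le C\,t^{(m-q)/2}e^{-t/2}.
\end{equation}

\section{Spectral Flow by Truncation}

Fix a unitary $u\in\A$, and write
$$\omega=u^*du,\qquad c=\|\omega\|,\qquad \D'=u^*\D u=\D+\omega.$$
For $\rho>0$ let
$$E=\chi_{[-\rho,\rho]}(\D),\qquad \omega_\rho=E\omega E,\qquad \D_\rho=\D+\omega_\rho .$$
The projection $E$ has finite trace and commutes with $\D_\rho$. On $E\HH$ the operator $\D_\rho$ is
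the compression of $\D'$, and on $E^\perp\HH$ it equals $\D$.

\subsection{Counting Spectrum}

Let $\mu$ be the measure $\mu(S)=\tau(\chi_S(\D))$ on $\R$. It has polynomial growth, since
$\mu([-v,v])\le(1+v^2)^{q/2}\tau(\Lambda^{-q})$. By Lemma \ref{sf}(a),
\begin{equation}\label{xi}
\xi_\rho(\nu):=\sfl(\D-\nu,\D_\rho-\nu)
=\tau\big(E\chi_{[\nu,\infty)}(\D_\rho)\big)-\tau\big(E\chi_{[\nu,\infty)}(\D)\big).
\end{equation}

\begin{lemma}\label{count}
Let $\nu\in\R$ and $\epsilon>0$. If either $\epsilon\ge2c$ or $\rho>|\nu|+c+c^2/\epsilon$, then
$$|\xi_\rho(\nu)-\sfl(\D,\D')|\le\mu([\nu-\epsilon,\nu+\epsilon]).$$
\end{lemma}

\begin{proof}
Put $K=0$ in the first case and $K=c+c^2/\epsilon$ in the second. Then
$$\pm(\omega-\omega_\rho)\le\epsilon+KE^\perp.$$
This is clear in the first case. In the second it follows from
$$|\la(\omega-\omega_\rho)\eta,\eta\ra|\le2c\|E\eta\|\|E^\perp\eta\|+c\|E^\perp\eta\|^2
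\le\epsilon\|E\eta\|^2+K\|E^\perp\eta\|^2.$$
Consequently
$$\D'-\nu-\epsilon\le\D_\rho-\nu+KE^\perp,\qquad \D_\rho-\nu-KE^\perp\le\D'-\nu+\epsilon.$$
The operators $\D_\rho-\nu\pm KE^\perp$ have the same non-negative spectral projection as
$\D_\rho-\nu$, because either $K=0$ or $|\D_\rho-\nu|\ge\rho-|\nu|>K$ on $E^\perp\HH$.
So Lemma \ref{sf}(b) gives
$$\sfl(\D-\nu,\D'-\nu-\epsilon)\le\xi_\rho(\nu)\le\sfl(\D-\nu,\D'-\nu+\epsilon).$$
By additivity and Lemma \ref{sf}(c), the outer terms equal
$\sfl(\D-\nu,\D-\nu\mp\epsilon)+\sfl(\D,\D')$. That is, they are
$\sfl(\D,\D')-\mu([\nu,\nu+\epsilon))$ and $\sfl(\D,\D')+\mu([\nu-\epsilon,\nu))$.
\end{proof}

\begin{cor}\label{limit}
For every $t>0$,
$$\lim_{\rho\to\infty}\sqrt t\int_\R e^{-t\nu^2}\xi_\rho(\nu)\,d\nu=\sqrt\pi\,\sfl(\D,\D').$$
\end{cor}

\begin{proof}
The second case of the lemma shows that $\xi_\rho(\nu)\to\sfl(\D,\D')$ unless $\nu$ is one of the
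countably many atoms of $\mu$. The first case bounds $|\xi_\rho(\nu)|$ by a polynomial in $|\nu|$,
uniformly in $\rho$. Apply dominated convergence.
\end{proof}

\subsection{An Identity for Finite Traces}

For self-adjoint operators $X,Y$ with bounded difference $V=Y-X$, and for odd $m$, write
$$I_m(X,Y)=\int_{\Sigma_m}\tau\big(e^{-y_0Y^2}Ve^{-y_1X^2}Ve^{-y_2Y^2}\cdots Ve^{-y_mX^2}\big)\,dx,$$
in which $Y$ and $X$ alternate. Let $G(v)=\int_0^ve^{-\nu^2}d\nu$.

\begin{lemma}\label{finite}
If $X,Y$ are self-adjoint elements of a von Neumann algebra with a finite trace $\tau$, then
$$\tau(G(Y))-\tau(G(X))=\sum_{n=0}^\infty n!\,I_{2n+1}(X,Y).$$
\end{lemma}

\begin{proof}
We use $2\times2$ matrices over the algebra, with the trace $\tau_2=\tau\otimes{\rm Tr}$. Put
$$F=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
M_s=\begin{pmatrix}Y&s\\s&-X\end{pmatrix},\qquad\text{so that}\quad
M_s^2=s^2+\begin{pmatrix}Y^2&sV\\sV&X^2\end{pmatrix}.$$
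Let $g(s)=\tau_2(G(M_s))$. Since $G$ is odd, $g(0)=\tau(G(Y))-\tau(G(X))$. As $s\to\infty$ we have
$M_s/s\to F$ in norm. Hence $G(M_s)\to\frac{\sqrt\pi}2\sign F=\frac{\sqrt\pi}2F$ in norm,
and $g(s)\to0$.

Write $Z=e^{-M_s^2}$. The power series of $G$ and cyclicity of the trace give
$$g'(s)=\tau_2(FZ)=\tau(Z_{12})+\tau(Z_{21}).$$
The upper left entry of $M_sZ=ZM_s$ reads $YZ_{11}+sZ_{21}=Z_{11}Y+sZ_{12}$. So
$\tau(Z_{21})=\tau(Z_{12})$ for $s>0$. Expand $Z$ in its norm convergent Dyson series in the
off-diagonal part of $M_s^2$. Only odd powers contribute to $Z_{12}$, and we obtain
$$g'(s)=2\tau(Z_{12})=-2e^{-s^2}\sum_{n=0}^\infty s^{2n+1}I_{2n+1}(X,Y).$$
Since $|I_m|\le\tau(1)\|V\|^m/m!$, we may integrate term by term over $(0,\infty)$.
The result follows from $2\int_0^\infty s^{2n+1}e^{-s^2}ds=n!$.
\end{proof}

\subsection{Removing the Truncation}

\begin{prop}\label{pair}
For every $t>0$,
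$$\sum_{m\text{ odd}}J_m^t(Ch_m(u))=\sqrt\pi\,e^{-t}\,\sfl(\D,u^*\D u).$$
The part of the sum with $m\ge2N+1$ is $O(t^{N+1/2-q/2})$ as $t\to0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{finite} in $E\cn E$ to $X=\sqrt t\,\D E$ and $Y=\sqrt t\,\D_\rho E$.
The left side is computed by (\ref{xi}) and the formula
$G(\sqrt t\,v)=-\frac{\sqrt\pi}2+\sqrt t\int_\R e^{-t\nu^2}\chi_{[\nu,\infty)}(v)\,d\nu$.
On the right side we may omit $E$, because it commutes with $\D$ and $\D_\rho$ and is absorbed by
$\omega_\rho$. Thus
\begin{equation}\label{trunc}
\sqrt t\int_\R e^{-t\nu^2}\xi_\rho(\nu)\,d\nu
=\sum_{n=0}^\infty n!\,I_{2n+1}(\sqrt t\,\D,\sqrt t\,\D_\rho).
\end{equation}

We let $\rho\to\infty$ on the right by dominated convergence. The resolvent identity gives
$\|(\D_\rho+i)^{-1}\|_q\le(1+c)\|\Lambda^{-1}\|_q$. Hence, for $y>0$,
$$\tau(e^{-y\D_\rho^2})\le\|(\D_\rho+i)^{-1}\|_q^q\;\sup_{v\in\R}\,(1+v^2)^{q/2}e^{-yv^2}
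\le C(1+y^{-q/2})$$
uniformly in $\rho$, and the same holds for $\D$. In the integrand of $I_m$, estimate the factor
with the largest gap in trace norm and all other factors in operator norm. The integrand is then
bounded by
\begin{equation}\label{dom}
C\,(c\sqrt t)^m\Big(1+\Big(\frac{m+1}t\Big)^{q/2}\Big),
\end{equation}
with $C$ independent of $m,t,x$ and $\rho$. After multiplication by $n!/m!$, where $m=2n+1$, this
is summable in $n$.

Next, $\omega_\rho\to\omega$ strongly. By the resolvent identity
$(\D_\rho\pm i)^{-1}\to(\D'\pm i)^{-1}$ strongly, and so $f(\D_\rho)\to f(\D')$ strongly for all
$f\in C_0(\R)$. When $y_m>0$, the last factor $e^{-ty_m\D^2}$ of the integrand is a fixed element of
$\LL^1$, so the integrand converges by normality. Together with Corollary \ref{limit}, this turns
(\ref{trunc}) into
$$\sqrt\pi\,\sfl(\D,\D')=\sum_{n=0}^\infty n!\,I_{2n+1}(\sqrt t\,\D,\sqrt t\,\D').$$

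Finally, substitute $e^{-y\D'^2}=u^*e^{-y\D^2}u$ and use $u\omega=du$ and $\omega u^*=-d(u^*)$.
For $m=2n+1$ this gives
$$n!\,I_m(\sqrt t\,\D,\sqrt t\,\D')
=(-1)^nn!\,e^t\,t^{m/2}\la u^*,du,d(u^*),\dots,du\ra_t=e^tJ_m^t(Ch_m(u)).$$
The assertion about the tail follows by summing the bounds (\ref{dom}), weighted by $n!/m!$,
over $m\ge2N+1$.
\end{proof}

\section{The Resolvent Cocycle}

\subsection{The Mellin Transform}

For a continuous function $f$ on $(0,\infty)$ put
$$\M[f](z)=\frac1{\Gamma(z+1/2)}\int_0^\infty t^{z-1}f(t)\,dt.$$
Call $f$ {\bf negligible} if it decays exponentially as $t\to\infty$ and is $O(t^{N-q/2})$ as
$t\to0$ for every $q>p$. In that case $\M[f]$ is holomorphic in $\Pi$.

\begin{lemma}\label{mellin}
For odd $m$ and $\re z>(p-m)/2$, the cochain $\phi_m^r$ is well defined and holomorphic in $z$, and
$\phi_m^r=\sqrt{2\pi i}\;\M[J_m^t](z)$.
\end{lemma}

\begin{proof}
Put $w=z+1/2=p/2+r$, and choose $q>p$ with $\re z>(q-m)/2$. Form $W_t$ from
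$a_0,da_1,\dots,da_m$, and let $H(t)=t^m\int_{\Sigma_m}W_t(x)\,dx$. Then
$$\|H(t)\|\le Ct^me^{-t},\qquad \|H(t)\|_1\le Ct^{m-q/2}e^{-t/2},\qquad
\tau(H(t))=t^{m/2}J_m^t(a_0,\dots,a_m).$$
For $\lambda\in l$ we have $R_s(\lambda)=-\int_0^\infty e^{t(\lambda-s^2)}e^{-t\Delta}dt$.
Multiplying $m+1$ such integrals, an even number, gives
$$a_0R_s(\lambda)\,da_1\cdots da_m\,R_s(\lambda)=\int_0^\infty e^{t(\lambda-s^2)}H(t)\,dt.$$
With our orientation of $l$, Laplace's formula for $1/\Gamma$ reads
$\frac1{2\pi i}\int_l\lambda^{-w}e^{t\lambda}d\lambda=-t^{w-1}/\Gamma(w)$. For $\re w>1$, Fubini's
theorem therefore gives
$$\frac1{2\pi i}\int_l\lambda^{-w}a_0R_s(\lambda)\,da_1\cdots da_m\,R_s(\lambda)\,d\lambda
=-\frac1{\Gamma(w)}\int_0^\infty t^{w-1}e^{-ts^2}H(t)\,dt.$$
Both sides converge in norm and are holomorphic for $\re w>-m$, so they agree on that half-plane.
For our $z$ the right side converges in $\LL^1$. Take its trace and integrate against $s^m\,ds$, using
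$$\int_0^\infty s^me^{-ts^2}ds=\tfrac12\,\Gamma((m+1)/2)\,t^{-(m+1)/2}.$$
By (\ref{Jbound}), the double integral converges absolutely and locally uniformly in $z$.
The constants cancel to leave the stated formula.
\end{proof}

\subsection{The Cocycle Identity}

\begin{lemma}\label{jlo}
For each $t>0$, the family $(J_m^t)_{m\text{ odd}}$ is a $(b,B)$-cocycle.
\end{lemma}

\begin{proof}
We omit the subscript $t$. The brackets $\la T_0,\dots,T_n\ra$ obey four rules.

(i) They are invariant under cyclic permutations, by the trace property.

(ii) A factor $\D$ may be moved across a comma, or from the left of $T_0$ to the right of $T_n$,
since $\D$ commutes with $\Delta$.

(iii) We have $\sum_{j=0}^n\la T_0,\dots,T_j,1,T_{j+1},\dots,T_n\ra=\la T_0,\dots,T_n\ra$.
Indeed, inserting $1$ in the $j$-th gap multiplies the integrand by $y_j$.

(iv) If all $T_i\in OP^0$ and $1\le j\le n$, then
$$t\la\dots,T_j^{(1)},\dots\ra=\la\dots,T_{j-1}T_j,\dots\ra-\la\dots,T_jT_{j+1},\dots\ra,$$
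where for $j=n$ the last term means $\la T_nT_0,T_1,\dots,T_{n-1}\ra$. To see this, integrate the
derivative in Lemma \ref{est} over $x_j\in[x_{j-1},x_{j+1}]$.

Now let $n\ge0$ be even. By (i) and (iii),
$$(BJ^t_{n+1})(a_0,\dots,a_n)=t^{(n+1)/2}\la da_0,\dots,da_n\ra.$$
For $n=0$ this vanishes by (ii). For $n\ge2$, expand $bJ_{n-1}^t$ by the Leibniz rule. For each
$j\ge1$, combine by (iv) the two terms in which $a_j$ is not differentiated. This gives
$$(bJ^t_{n-1})(a_0,\dots,a_n)
=t^{(n+1)/2}\sum_{j=1}^n(-1)^{j-1}\la a_0,da_1,\dots,a_j^{(1)},\dots,da_n\ra.$$
Add the two expressions, and write $da_0=\D a_0-a_0\D$ and $a_j^{(1)}=\D\,da_j+da_j\,\D$.
By (ii) the sum telescopes to
$$t^{(n+1)/2}\big(\la\D a_0,da_1,\dots,da_n\ra-\la a_0,da_1,\dots,da_n\D\ra\big)=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of part 1) of Theorem \ref{main}]
By Proposition \ref{pair} for small $t$, and by (\ref{Jbound}) for large $t$, the function
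$$\sum_{m\le2N-1}J_m^t(Ch_m(u))-\sqrt\pi\,e^{-t}\sfl(\D,u^*\D u)$$
is negligible. Applying $\M$ and Lemma \ref{mellin}, we find for large $\re z$ that
\begin{equation}\label{one}
\frac1{\sqrt{2\pi i}}\sum_{m\le2N-1}\phi_m^r(Ch_m(u))
\equiv\frac{\sqrt\pi\,\Gamma(z)}{\Gamma(z+1/2)}\,\sfl(\D,u^*\D u).
\end{equation}
Here and below, $\equiv$ means that the difference extends holomorphically to $\Pi$. The only pole of
$\sqrt\pi\,\Gamma(z)/\Gamma(z+1/2)$ in $\Pi$ is a simple one at $0$, with residue $1$. This proves
the continuation and the formula for spectral flow.

By Lemmas \ref{mellin} and \ref{jlo}, we have $B\phi_1^r=0$ and $b\phi_m^r+B\phi^r_{m+2}=0$ for all
odd $m$. So the only coboundary left by stopping at $m=2N-1$ is
$b\phi^r_{2N-1}=-B\phi^r_{2N+1}$. This is holomorphic in $\Pi$ by Lemma \ref{mellin}.
\end{proof}

\section{The Residue Cocycle}

\subsection{Expansion in Zeta Functions}

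\begin{prop}\label{expand}
For odd $m\le2N-1$ and $a_0,\dots,a_m\in\A$,
$$\phi_m^r(a_0,\dots,a_m)\equiv\sqrt{2\pi i}\sum_{|k|\le2N-1-m}(-1)^{|k|}\alpha(k)
\sum_{j=0}^h\sigma_{h,j}\,z^j\,\zeta_k(a_0,\dots,a_m;z).$$
\end{prop}

\begin{proof}
Let $A_k=a_0(da_1)^{(k_1)}\cdots(da_m)^{(k_m)}\in OP^{|k|}$, and let $\Phi(x)=\tau(W_t(x))$ be formed
from $a_0,da_1,\dots,da_m$. By Lemma \ref{est}, every partial derivative of $\Phi$ extends
continuously to $\Sigma_m$, and
$$\partial^k\Phi(0)=(-t)^{|k|}\tau(A_ke^{-t\Delta}),\qquad
\sup_{\Sigma_m}|\partial^k\Phi|\le C\,t^{(|k|-q)/2}e^{-t/2}.$$
Apply Taylor's theorem at $x=0$, with remainder of order $2N-m$, and integrate over $\Sigma_m$.
Integrating over $x_1,x_2,\dots,x_m$ in turn shows that
$$\int_{\Sigma_m}\frac{x_1^{k_1}\cdots x_m^{k_m}}{k_1!\cdots k_m!}\,dx=\alpha(k).$$
After multiplication by $t^{m/2}$ we obtain
$$J_m^t(a_0,\dots,a_m)=\sum_{|k|\le2N-1-m}(-1)^{|k|}\alpha(k)\,t^{m/2+|k|}\,\tau(A_ke^{-t\Delta})
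+O\big(t^{N-q/2}e^{-t/2}\big),$$
uniformly for $t>0$. The remainder is negligible. For large $\re z$, Euler's integral converges in
$\LL^1$ by Lemma \ref{est}, and gives
$$\M\big[t^{m/2+|k|}\tau(A_ke^{-t\Delta})\big](z)
=\frac{\Gamma(z+h+1/2)}{\Gamma(z+1/2)}\,\zeta_k(a_0,\dots,a_m;z).$$
The quotient of Gamma functions is $\sum_j\sigma_{h,j}z^j$. Now use Lemma \ref{mellin}.
\end{proof}

\subsection{Taking Residues}

\begin{proof}[Proof of parts 2) and 3) of Theorem \ref{main}]
The coefficient in $Ch_m(u)$ is $(-1)^{(m-1)/2}\Gamma((m+1)/2)$. So by Proposition \ref{expand}, the
sum in part 2) differs from the left side of (\ref{one}) by a function holomorphic in $\Pi$.
This proves part 2).

Suppose that the spectral dimension is isolated. Proposition \ref{expand} then continues each
$\phi_m^r(a_0,\dots,a_m)$ to a deleted neighbourhood of $0$, and gives the stated formula for its
residue $\phi_m$. The identities of part 1) persist under analytic continuation. Their error terms
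are holomorphic at $0$, and so have no residue. Taking residues therefore shows that $(\phi_m)$ is a
$(b,B)$-cocycle, and (\ref{one}) gives the formula for spectral flow.

Finally, if $[p]$ is even then $2N-1=[p]+1>p$. By (\ref{half}), each $\zeta_k$ with $m+|k|=2N-1$ is
then holomorphic at $0$, so its contribution vanishes.
\end{proof}

\begin{rem*}
As in the proof in \cite{CPRS1}, we have treated the residue cochains as multilinear functionals.
Suppose that $\A$ is complete for the seminorms $\|\delta^n(a)\|+\|\delta^n(da)\|$, and that one domain
of continuation $\Omega$ serves for all arguments. Then the $\phi_m$ are also continuous. Indeed,
$\phi_m^r$ is continuous in each argument when $\re z$ is large, so the closed graph theorem applies to
it as a map into the holomorphic functions on $\Omega$. Separate continuity implies joint
continuity on Fr\'echet spaces.
\end{rem*}

\end{document}
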